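\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ri}{{\rm i}}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
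\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Domain stability for saddle-point forms]
{The Riccati Equation and Domain Stability for Saddle-Point Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the domain stability problem for saddle-point forms. Let
$A_0$ and $A_1$ be strictly positive self-adjoint operators,
$\bA=\diag\{A_0,A_1\}$, and let $W$ be a bounded operator. The
problem is whether the self-adjoint operator
$$
\bB=\bA^{1/2}\begin{pmatrix} I&W^*\\ W&-I\end{pmatrix}\bA^{1/2}
$$
necessarily satisfies $\dom(|\bB|^{1/2})=\dom(\bA^{1/2})$. This is
known to be true if one of the entries $A_0$, $A_1$ is bounded.
Assume that both are unbounded. We prove that the equality holds for
all $W$ in a symmetrically normed ideal if and only if the ideal is
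contained in the Macaev ideal, defined by $\sum_n s_n(W)/n<\infty$.
In particular, it fails for a generic compact $W$. We also prove
that for every bounded $W$ the angular operator of the positive
spectral subspace of $\bB$ preserves the form domains, solves the
Riccati equation in the sense of forms, and block diagonalizes the
form. Thus these properties do not depend on domain stability. As a
corollary, the Macaev ideal is also the exact threshold in Kato's
square root problem for sectorial forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{SIntro}

Block operator matrices that are bounded neither from above nor from
below are common in mathematical physics, the Dirac operator being
the standard example. When the off-diagonal entries are singular,
such a matrix has to be defined by an indefinite sesquilinear form
(see \cite{Mc70}, \cite{Ne}, \cite{FHS}, \cite{GKMV1}, \cite{Sch}).
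One then needs to know how much of the theory of semibounded forms
remains valid.

We consider \emph{saddle-point forms} in the orthogonal sum
$\cH=\cH_0\oplus\cH_1$ of two separable Hilbert spaces. These are
the forms
\begin{equation}
\label{form}
\fb[x,y]=\lal\bH\bA^{1/2}x,\bA^{1/2}y\ral,
\qquad x,y\in\dom(\bA^{1/2}),
\end{equation}
with
\begin{equation}
\label{AH}
\bA=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},\qquad
\bH=\begin{pmatrix}I&W^*\\W&-I\end{pmatrix},
\end{equation}
where $A_i\ge I$ is self-adjoint in $\cH_i$, $i=0,1$, and
$W:\cH_0\to\cH_1$ is bounded. Thus $\fb$ is the form of
$\diag\{A_0,-A_1\}$ plus an arbitrary relatively bounded symmetric
off-diagonal form.

The First Representation Theorem holds in this setting: the form
$\fb$ determines a self-adjoint operator $\bB=\bA^{1/2}\bH\bA^{1/2}$
(see \cite{Mc70}, \cite{Ne}, \cite{GKMV1}). The Second
Representation Theorem recovers the form from the operator,
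$$
\fb[x,y]=\lal|\bB|^{1/2}x,\sign(\bB)|\bB|^{1/2}y\ral .
$$
It was proven by Grubi\v si\'c, Kostrykin, Makarov, and Veseli\'c
\cite{GKMV1} and by Schmitz \cite{Sch} under the \emph{domain
stability condition}
\begin{equation}
\label{DS}
\dom(|\bB|^{1/2})=\dom(\bA^{1/2}).
\end{equation}

The same condition enters the block diagonalization problem. The
positive spectral subspace of $\bB$ is the graph of a contraction
$X:\cH_0\to\cH_1$ \cite{GKMV2}. Formally, $X$ solves the Riccati
equation
\begin{equation}
\label{Ric}
A_1X+XA_0+XV^*X=V,\qquad V=A_1^{1/2}WA_0^{1/2}.
\end{equation}
For bounded $V$ the correspondence between reducing graph subspaces,
solutions of \eqref{Ric}, and block diagonalizations is described
by Albeverio, Makarov, and Motovilov \cite{AMM}; for recent bounds
on the rotation of such subspaces see \cite{BM}. For forms the
correspondence was established in \cite{GKMSV}, again with
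\eqref{DS} as a hypothesis.

Condition \eqref{DS} is known to hold if $\fb$ is semibounded, which
means that $A_0$ or $A_1$ is bounded. It also holds under additional
regularity assumptions such as $\dom(\bB)=\dom(\bA)$; see
\cite{GKMV1}, \cite{Sch}, \cite{GKMSV}. An example in \cite{GKMV1}
shows that it may fail for a general invertible coefficient $\bH$,
but that example is not of the type \eqref{AH}. To our knowledge, it
has remained open whether \eqref{DS} holds for every saddle-point
form.

Our main goal is to answer this question and to find the exact
borderline. We prove the following.

\begin{enumerate}
\item[(i)] For every bounded $W$ the operators $X$ and $X^*$ preserve
the form domains. The operator $X$ solves \eqref{Ric} in the sense of
forms and block diagonalizes $\fb$. Condition \eqref{DS} is
equivalent to the closedness of the first diagonal block.

\item[(ii)] Condition \eqref{DS} holds, whatever $A_0$ and $A_1$ are,
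if $W$ is compact and its singular values satisfy
\begin{equation}
\label{Mac}
\sum_{n=1}^\infty\frac{s_n(W)}{n}<\infty .
\end{equation}

\item[(iii)] Let $A_0$ and $A_1$ be any two unbounded entries. Then
every symmetrically normed ideal that contains an operator violating
\eqref{Mac} also contains operators $W$ of arbitrarily small norm for
which neither side of \eqref{DS} includes the other.
\end{enumerate}

In particular, semiboundedness is necessary as well as sufficient for
\eqref{DS} to hold for all $W$.

The paper is organized as follows.

In Section \ref{SSyl} we study a Sylvester equation. We show that the
Macaev ideal is the largest ideal which its solution map takes
uniformly into the bounded operators (Theorem \ref{TMac} and Lemma
\ref{LLarge}).

In Section \ref{SForms} we recall the construction of $\bB$ and
several equivalent versions of \eqref{DS}.

Section \ref{SRic} deals with the graph subspaces and the Riccati
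equation. It contains the proof of (i) (Theorem \ref{TRic} and
Corollary \ref{CCrit}).

In Section \ref{SPos} we prove (ii), for perturbations that need not
be off-diagonal (Theorem \ref{TPos}).

In Section \ref{SNeg} we prove (iii) by prescribing the solution of
the Riccati equation and solving for its coefficient $W$. We then
state the main result (Theorem \ref{TMain}) and apply it to Kato's
square root problem (Corollary \ref{CKato}).

\section{Sylvester equation and the Macaev ideal}
\label{SSyl}

The aim of this section is to estimate the solution of the equation
obtained by dropping the quadratic term in \eqref{Ric}.

Inner products are linear in the first argument. We write
$\cB(\cK_0,\cK_1)$ for the space of bounded operators between two
separable Hilbert spaces and $E_C$ for the spectral measure of a
self-adjoint operator $C$. The singular values of a compact operator
$F$ are denoted by $s_1(F)\ge s_2(F)\ge\dots$.

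\begin{definition}
\label{DIdeal}
A symmetrically normed ideal is a nonzero Banach space $\cS$ of
compact operators from $\cK_0$ to $\cK_1$ such that, for all
$F\in\cS$ and all bounded operators $U_i$ in $\cK_i$, one has
$U_1FU_0\in\cS$ and
$$
\|F\|\le\|F\|_\cS,\qquad
\|U_1FU_0\|_\cS\le\|U_1\|\,\|F\|_\cS\,\|U_0\|.
$$
The Macaev ideal $\cB_\omega$ consists of the compact operators $F$
with
$$
\|F\|_\omega=\sum_{n=1}^\infty\frac{s_n(F)}{n}<\infty .
$$
\end{definition}

The ideal $\cB_\omega$ contains all the Schatten--von Neumann ideals
$\cB_p$, $p<\infty$, and the finite rank operators are dense in it
(see \cite{GK1}).

\begin{hypothesis}
\label{HC}
Assume that $C_0$ and $C_1$ are self-adjoint operators with positive
lower bounds in $\cK_0$ and $\cK_1$, respectively, and that $C_0$ is
bounded.
\end{hypothesis}

The representation below is due to Heinz \cite{H}; see also
\cite[Section 2]{AMM}.

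\begin{lemma}
\label{LHeinz}
Assume Hypothesis \ref{HC}. For every $F\in\cB(\cK_0,\cK_1)$ the
equation
\begin{equation}
\label{Syl}
Y+C_1^{-1}YC_0=F
\end{equation}
has a unique bounded solution $Y=\Gamma(F)$. It is given by
\begin{equation}
\label{Gamma}
\Gamma(F)=F-SC_0=C_1S,\qquad
S=\int_0^\infty e^{-tC_1}Fe^{-tC_0}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the derivative of $C_1^{-1}e^{-tC_1}Fe^{-tC_0}$ over
$(0,\infty)$ gives $C_1^{-1}F=S+C_1^{-1}SC_0$. Hence $Y=F-SC_0$
satisfies $C_1^{-1}Y=S$ and solves \eqref{Syl}. If $Y$ solves
\eqref{Syl} with $F=0$, then $C_1^{-1}e^{-tC_1}Ye^{-tC_0}$ is
independent of $t$ and tends to zero as $t\to\infty$. Thus $Y=0$.
\end{proof}

The norm of $\Gamma$ in $\cB(\cK_0,\cK_1)$ depends on $C_0$ and
$C_1$. On the Macaev ideal there is a bound that does not.

\begin{theorem}
\label{TMac}
Assume Hypothesis \ref{HC}. Then
\begin{equation}
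\label{EMac}
\|\Gamma(F)\|\le4\|F\|_\omega,\qquad F\in\cB_\omega .
\end{equation}
\end{theorem}

\begin{proof}
Since $\Gamma$ is continuous in the operator norm, we may assume that
$F$ has finite rank. Let $F=\sum_ns_n\lal\cdot,\varphi_n\ral\psi_n$
be its Schmidt expansion. Fix unit vectors $x\in\cK_0$ and
$y\in\cK_1$, and let $\mu$ and $\nu$ be their spectral measures for
$C_0$ and $C_1$. The maps $U_0f=f(C_0)x$ and $U_1g=g(C_1)y$ are
isometries on $L^2(\mu)$ and $L^2(\nu)$. By \eqref{Gamma},
$$
\lal\Gamma(F)x,y\ral=\sum_ns_n\iint\frac{b}{a+b}\,
\lal E_{C_0}(da)x,\varphi_n\ral\,\lal E_{C_1}(db)\psi_n,y\ral .
$$
Let $K_\tau:L^2(\mu)\to L^2(\nu)$, $\tau>0$, be the integral operator
whose kernel is $1$ for $a<\tau b$ and $0$ otherwise. Since
$b/(a+b)=\int_{a/b}^\infty(1+\tau)^{-2}d\tau$, one obtains
\begin{equation}
\label{aver}
\lal\Gamma(F)x,y\ral=\int_0^\infty\frac{d\tau}{(1+\tau)^2}
\sum_ns_n\lal\psi_n,U_1K_\tau U_0^*\varphi_n\ral .
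\end{equation}

We claim that
\begin{equation}
\label{weak}
s_k(K_\tau)\le 4/k,\qquad k\ge1 .
\end{equation}
Let $\nu_\tau$ be the image of $\nu$ under $b\mapsto\tau b$. Given
$m\ge1$, remove at most $2m-1$ points from $(0,\infty)$ so that each
of the remaining open intervals has $(\mu+\nu_\tau)$-measure at most
$1/m$. These points and intervals form a partition into at most
$4m-1$ cells. Consider the kernel that equals $1$ if the cell of $a$
strictly precedes the cell of $\tau b$, and $0$ otherwise. It defines
an operator of rank at most $4m-1$. The difference between $K_\tau$
and this operator is an orthogonal sum of blocks, one for each open
interval $\delta$ of the partition. The norm of such a block is at
most $(\mu(\delta)\nu_\tau(\delta))^{1/2}\le1/(2m)$. Therefore
$s_{4m}(K_\tau)\le1/(2m)$. Together with $\|K_\tau\|\le1$ this
proves \eqref{weak}.

By von Neumann's trace inequality and \eqref{weak}, the modulus of
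the sum in \eqref{aver} is at most
$\sum_ns_n\,s_n(K_\tau)\le4\|F\|_\omega$. This proves \eqref{EMac}.
\end{proof}

No larger ideal admits such a bound.

\begin{lemma}
\label{LLarge}
Let $A_i\ge I$ be unbounded self-adjoint operators in $\cH_i$,
$i=0,1$, and let $\cS\subset\cB(\cH_0,\cH_1)$ be a symmetrically
normed ideal not contained in $\cB_\omega$. Then for all
$\Lambda\ge1$ and $\varepsilon>0$ there are a bounded interval
$\Delta\subset(\Lambda,\infty)$ and an operator
$F=E_{A_1}(\Delta)FE_{A_0}(\Delta)$ in $\cS$ such that
$$
\|F\|_\cS\le\varepsilon,\qquad\|\Gamma(F)\|=1 .
$$
Here $\Gamma$ is associated with the parts $C_i$ of $A_i$ in
$\cK_i=\ran E_{A_i}(\Delta)$.
\end{lemma}

\begin{proof}
Take $G\in\cS\setminus\cB_\omega$ with $\|G\|_\cS=1$ and put
$s_n=s_n(G)$. Choose $m$ so that
$\sum_{n\le m}s_n/n>2\pi/\varepsilon$. For $N>m$ and
$\zeta=e^{2\pi\ri/N}$ consider the circulant matrix
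$$
f_{jk}=\frac1N\sum_{n=1}^ms_n\zeta^{n(j-k)},\qquad j,k=1,\dots,N .
$$
Its nonzero singular values are $s_1,\dots,s_m$. Moreover,
$$
\frac1N\sum_{j\ge k}f_{jk}
=\frac1{N^2}\sum_{n=1}^ms_n\sum_{l=0}^{N-1}(N-l)\zeta^{nl}
=\sum_{n=1}^m\frac{s_n}{N(1-\zeta^n)}
\longrightarrow\frac{\ri}{2\pi}\sum_{n=1}^m\frac{s_n}{n}
$$
as $N\to\infty$. Hence we can fix $N$ so that the triangular matrix
$(f_{jk})_{j\ge k}$ has norm greater than $1/\varepsilon$.

Let $M>1$. Since $A_0$ and $A_1$ are both unbounded, there are
bounded intervals
$$
\alpha_1,\ \beta_1,\ \alpha_2,\ \beta_2,\ \dots,\ \alpha_N,\ \beta_N
$$
in $(\Lambda,\infty)$ such that $E_{A_0}(\alpha_k)\ne0$,
$E_{A_1}(\beta_j)\ne0$, and the left end of each interval exceeds $M$
times the right end of the preceding one. Let $\Delta$ be their
convex hull. Pick unit vectors $u_k\in\ran E_{A_0}(\alpha_k)$ and
$v_j\in\ran E_{A_1}(\beta_j)$, and set
$$
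F_{jk}=\lal\cdot,u_k\ral v_j,\qquad F'=\sum_{j,k}f_{jk}F_{jk}.
$$
The operator $F'$ can be written as $U_1GU_0$ with contractions
$U_i$. Thus $F'\in\cS$ and $\|F'\|_\cS\le1$. The two expressions for
$\Gamma$ in \eqref{Gamma} give, respectively,
\begin{align*}
\|\Gamma(F_{jk})-F_{jk}\|&\le\frac{\sup\alpha_k}{\inf\beta_j}
\le\frac1M,\qquad j\ge k,\\
\|\Gamma(F_{jk})\|&\le\frac{\sup\beta_j}{\inf\alpha_k}
\le\frac1M,\qquad j<k .
\end{align*}
Therefore $\|\Gamma(F')\|>1/\varepsilon$ if $M$ is large enough, and
$F=F'/\|\Gamma(F')\|$ has the required properties.
\end{proof}

\begin{remark}
\label{RMac}
Theorem \ref{TMac} and the first half of the last proof are versions
of Macaev's theorem on triangular truncation and of its converse (see
\cite{Ma}, \cite{GK2}). The idea of producing a triangular truncation
by means of a lacunary spectrum comes from McIntosh's counterexample
to Kato's square root problem \cite{Mc72}.
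\end{remark}

\section{Indefinite forms and the domain stability condition}
\label{SForms}

We work under one of the following two hypotheses.

\begin{hypothesis}
\label{HGen}
Assume that $\cH=\cH_0\oplus\cH_1$, that $A_i\ge I$ is self-adjoint
in $\cH_i$, $i=0,1$, and that $\bA=\diag\{A_0,A_1\}$. Let $\bH$ be a
bounded self-adjoint operator in $\cH$ with a bounded inverse, and
let $\fb$ be given by \eqref{form}.
\end{hypothesis}

\begin{hypothesis}
\label{HSad}
Assume Hypothesis \ref{HGen} with $\bH$ of the form \eqref{AH}, where
$W\in\cB(\cH_0,\cH_1)$.
\end{hypothesis}

Hypothesis \ref{HSad} puts no restriction on $W$, since for $\bH$ as
in \eqref{AH}
\begin{equation}
\label{H2}
\bH^2=\diag\{I+W^*W,\,I+WW^*\}\ge\bI .
\end{equation}

We write $\bJ=\diag\{I,-I\}$, $\fb[x]=\fb[x,x]$,
$\cD_i=\dom(A_i^{1/2})$, and $\cD=\cD_0\oplus\cD_1$. The space $\cD$
is a Hilbert space with the norm $\|x\|_\cD=\|\bA^{1/2}x\|$.

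The operator $\bA^{-1/2}\bH^{-1}\bA^{-1/2}$ is bounded, self-adjoint,
and injective. Its inverse is the self-adjoint operator $\bB$. One
has $\dom(\bB)\subset\cD$ and
\begin{equation}
\label{first}
\bH\bA^{1/2}x=\bA^{-1/2}\bB x,\quad\fb[x,y]=\lal\bB x,y\ral,
\qquad x\in\dom(\bB),\ y\in\cD .
\end{equation}
Since $\bA^{1/2}\dom(\bB)=\bH^{-1}\cD$ is dense in $\cH$, the set
$\dom(\bB)$ is dense in $\cD$.

The next statement is known \cite{GKMV1}; see \cite{Cu} and
\cite{FHS} for its Krein space counterpart. We include the short
proof.

\begin{lemma}
\label{LEq}
Assume Hypothesis \ref{HGen}. Each of the following conditions is
equivalent to \eqref{DS}:
\begin{enumerate}
\item[{\rm(i)}] $\dom(|\bB|^{1/2})\subset\cD$;
\item[{\rm(ii)}] $\cD\subset\dom(|\bB|^{1/2})$;
\item[{\rm(iii)}] $\|x\|_\cD\le c\,\|\,|\bB|^{1/2}x\|$ for some
$c>0$ and all $x\in\dom(\bB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
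Since $\dom(\bB)$ is a core for $|\bB|^{1/2}$, both (i) and (iii)
mean that $\bA^{1/2}|\bB|^{-1/2}$ is everywhere defined and bounded.
In this case $\|\,|\bB|^{-1/2}\bA^{1/2}z\|\le c\|z\|$ for $z\in\cD$.
Taking $z=\bH\bA^{1/2}x$ with $x\in\dom(\bB)$ gives
$\|\,|\bB|^{1/2}x\|\le c\|\bH\|\,\|x\|_\cD$. As $\dom(\bB)$ is dense
in $\cD$, (ii) follows.

Conversely, (ii) implies that $|\bB|^{1/2}\bA^{-1/2}$ is bounded.
Passing to the adjoint and using \eqref{first}, one gets
$$
\|\bH\bA^{1/2}x\|=\|\bA^{-1/2}\bB x\|\le c\,\|\,|\bB|^{1/2}x\|,
\qquad x\in\dom(\bB),
$$
which yields (iii).
\end{proof}

\begin{remark}
\label{RGap}
In \cite{Sch} and \cite{GKMSV} the entries $A_i$ are only assumed to
be nonnegative, and the perturbation is bounded relative to the form
of $\bA+\bI$. Adding $\bJ$ to such a form gives a form satisfying
Hypothesis \ref{HSad} with $\bA+\bI$ in place of $\bA$. This does not
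change $\dom(\bB)$. By the Heinz inequality it does not change
$\dom(|\bB|^{1/2})$ either. Thus Theorem \ref{TMain} below covers
that setting too.
\end{remark}

\section{Riccati equation and block diagonalization of forms}
\label{SRic}

In this section we show that a saddle-point form can be block
diagonalized whether or not \eqref{DS} holds. Put
$$
\cL_+=\ran E_\bB\bigl((0,\infty)\bigr),\qquad
\cL_-=\ran E_\bB\bigl((-\infty,0)\bigr).
$$
By \eqref{H2} one has $|\bB|\ge\bI$, so that $\cH=\cL_+\oplus\cL_-$.
The first lemma is contained in \cite{GKMV2}.

\begin{lemma}
\label{LGraph}
Assume Hypothesis \ref{HSad}. Then there is a contraction
$X\in\cB(\cH_0,\cH_1)$ such that
$$
\cL_+=\{u\oplus Xu:\,u\in\cH_0\},\qquad
\cL_-=\{(-X^*v)\oplus v:\,v\in\cH_1\}.
$$
\end{lemma}

\begin{proof}
Since $\Real(\bJ\bH)=\bI$, one has
$\Real\lal\bB x,\bJ x\ral=\|x\|_\cD^2\ge0$ on $\dom(\bB)$. Hence for
$x\in\cL_+$ the function $\lal\bJ e^{-t\bB}x,e^{-t\bB}x\ral$ is
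nonincreasing in $t\ge0$. It tends to zero, and so
$\lal\bJ x,x\ral\ge0$. Similarly, $\lal\bJ x,x\ral\le0$ on $\cL_-$.
Thus $\cL_+$ is the graph of a contraction defined on a closed
subspace of $\cH_0$. A vector of $\cH_0$ orthogonal to this subspace
lies in $\cL_-$ and therefore vanishes. The formula for $\cL_-$
follows by taking the orthogonal complement.
\end{proof}

The Second Representation Theorem always holds on each of the two
spectral subspaces separately.

\begin{lemma}
\label{LHalf}
Assume Hypothesis \ref{HSad}. Then
$\cL_\pm\cap\cD\subset\dom(|\bB|^{1/2})$ and
\begin{equation}
\label{half}
\fb[x_\pm]=\pm\|\,|\bB|^{1/2}x_\pm\|^2,\quad\fb[x_+,x_-]=0,
\qquad x_\pm\in\cL_\pm\cap\cD .
\end{equation}
\end{lemma}

\begin{proof}
For real $t$ put $M_t=\bH-\ri t\bA^{-1}$. Since
$\Real(\bJ M_t)=\bI$, the operator $M_t$ is invertible and
$\|M_t^{-1}\|\le1$. The definition of $\bB$ gives
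$(\bB-\ri t)^{-1}=\bA^{-1/2}M_t^{-1}\bA^{-1/2}$, and hence
$$
\bA^{1/2}\,\ri t(\bB-\ri t)^{-1}\bA^{-1/2}=M_t^{-1}\bH-\bI .
$$
It follows that the operators $G_t=t^2(\bB^2+t^2)^{-1}$ have norm at
most $(1+\|\bH\|)^2$ in $\cD$. They converge strongly to $\bI$ in
$\cH$ as $t\to\infty$. Therefore $G_tx\to x$ weakly in $\cD$ for
every $x\in\cD$, and by \eqref{first}
$$
\fb[x,y]=\lim_{t\to\infty}\fb[G_tx,y]
=\lim_{t\to\infty}\lal\bB G_tx,y\ral,\qquad x,y\in\cD .
$$
For $x=x_+$ and $y=x_-$ the right hand side vanishes. For
$x=y=x_\pm$ the remaining assertions follow from the spectral theorem
by monotone convergence.
\end{proof}

We can now prove the principal result of this section.

\begin{theorem}
\label{TRic}
Assume Hypothesis \ref{HSad}, and let $X$ be as in Lemma
\ref{LGraph}. Then:
\begin{enumerate}
\item[{\rm(i)}] $X\cD_0\subset\cD_1$ and $X^*\cD_1\subset\cD_0$. The
operators
$$
Y=A_1^{1/2}XA_0^{-1/2},\qquad
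Z=\bigl(A_0^{1/2}X^*A_1^{-1/2}\bigr)^*
$$
have norm at most $\|W\|+\sqrt{1+\|W\|^2}$.

\item[{\rm(ii)}] The operator $X$ solves \eqref{Ric} in the sense of
forms on $\cD_0\times\cD_1$, that is,
\begin{equation}
\label{RicY}
Y+Z+ZW^*Y=W .
\end{equation}

\item[{\rm(iii)}] Let
$\bQ=\left(\begin{smallmatrix}0&-X^*\\X&0\end{smallmatrix}\right)$.
Then $\bI+\bQ$ maps $\cD$ into $\cD$, and
$$
\fb\bigl[(\bI+\bQ)(u\oplus v)\bigr]=\fb_0[u]-\fb_1[v],
\qquad u\in\cD_0,\ v\in\cD_1,
$$
where $\fb_i$ is a positive definite closable form on $\cD_i$. The
closure of $\fb_i$ is the form
$w\mapsto\|\,|\bB|^{1/2}(\bI+\bQ)w\|^2$ on its natural domain in
$\cH_i$, $i=0,1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $x\in\cL_+\cap\cD$ and $\bA^{1/2}x=\xi_0\oplus\xi_1$. By
\eqref{half},
\begin{equation}
\label{cone}
0\le\fb[x]=\|\xi_0\|^2-\|\xi_1\|^2+2\Real\lal W\xi_0,\xi_1\ral ,
\end{equation}
whence $\|\xi_1\|\le(\|W\|+\sqrt{1+\|W\|^2})\|\xi_0\|$. The subspace
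$\bA^{1/2}(\cL_+\cap\cD)$ is closed in $\cH$. It is therefore the
graph of an operator obeying the stated bound and defined on a closed
subspace $\cN\subset\cH_0$. We have to show that $\cN=\cH_0$.

Let $u\in\cH_0\ominus\cN$ and put $y=\bA^{-1/2}\bH^{-1}u\in\cD$. For
every $x\in\cL_+\cap\dom(\bB)$,
$$
\lal\bB x,y\ral=\fb[x,y]=\lal\bA^{1/2}x,u\ral=0 .
$$
The vectors $\bB x$ fill $\cL_+$, so $y\in\cL_-\cap\cD$. Now
\eqref{half} and \eqref{H2} give
$$
0\ge\fb[y]=\lal u,\bH^{-1}u\ral=\lal u,(I+W^*W)^{-1}u\ral .
$$
Thus $u=0$. This proves the assertions on $X$ and $Y$. Those on $X^*$
and $Z$ follow by replacing $\fb$ with $-\fb$ and interchanging
$\cH_0$ and $\cH_1$.

(ii) By (i), for $\xi\in\cH_0$ and $\eta\in\cH_1$ the vectors
$$
x_+=\bA^{-1/2}(\xi\oplus Y\xi),\qquad
x_-=\bA^{-1/2}\bigl((-Z^*\eta)\oplus\eta\bigr)
$$
belong to $\cL_+\cap\cD$ and $\cL_-\cap\cD$. Hence, by \eqref{half},
$$
0=\fb[x_+,x_-]=\lal(W-Y-Z-ZW^*Y)\xi,\eta\ral .
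$$

(iii) The operator $\bI+\bQ$ maps $\cH_0$ and $\cH_1$ isomorphically
onto $\cL_+$ and $\cL_-$. By (i) it maps $\cD_0$ and $\cD_1$ onto
$\cL_+\cap\cD$ and $\cL_-\cap\cD$. These two sets contain
$\cL_\pm\cap\dom(\bB)$, so they are cores for the parts of
$|\bB|^{1/2}$ in $\cL_\pm$. It remains to apply \eqref{half}.
\end{proof}

\begin{remark}
The conclusions on form domains and on the Riccati equation were
obtained in \cite{GKMSV} under condition \eqref{DS}. Part (i) says
that $\cL_+\cap\cD$ is a maximal nonnegative subspace of the Krein
space $(\cD,\fb)$. In this sense it is related to Langer's theorem on
invariant subspaces of definitizable operators \cite{La}.
\end{remark}

\begin{corollary}
\label{CCrit}
Assume Hypothesis \ref{HSad}. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] condition \eqref{DS} holds;
\item[{\rm(ii)}] the form $\fb_0$ is closed, that is,
$\fb[x]\ge c\|x\|_\cD^2$ on $\cL_+\cap\cD$ for some $c>0$;
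\item[{\rm(iii)}] $\bI+\bQ$ maps $\cD$ onto $\cD$.
\end{enumerate}
They are all satisfied if $A_0$ or $A_1$ is bounded.
\end{corollary}

\begin{proof}
The two formulations of (ii) agree by the Open Mapping Theorem. By
\eqref{half} and the Closed Graph Theorem, (i) implies (ii).

Assume (ii) and let $x\in\cD$. By the Riesz theorem there is
$x_+\in\cL_+\cap\cD$ with $\fb[z,x-x_+]=0$ for all
$z\in\cL_+\cap\cD$. Taking $z\in\cL_+\cap\dom(\bB)$ shows that
$x-x_+\in\cL_-$. Hence
$$
\cD=(\cL_+\cap\cD)+(\cL_-\cap\cD)=(\bI+\bQ)\cD ,
$$
which is (iii). By Lemma \ref{LHalf}, (iii) implies
$\cD\subset\dom(|\bB|^{1/2})$, and (i) follows from Lemma \ref{LEq}.

If $A_1$ is bounded, then in \eqref{cone} one has
$\|\xi_1\|^2\le\|A_1\|\,\|x\|^2\le\|A_1\|\,\fb[x]$. The equality in
\eqref{cone} then bounds $\|\xi_0\|^2$ by a multiple of $\fb[x]$, so
(ii) holds. The case of bounded $A_0$ follows by passing to $-\fb$.
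\end{proof}

\section{Perturbations from the Macaev ideal}
\label{SPos}

The sufficient condition of this section does not require the
perturbation to be off-diagonal. As in \cite[Sections 3 and 7]{AMM},
we use a Sylvester equation in which one of the coefficients is a
part of the perturbed operator. This leads to a linear estimate, and
no smallness assumption is needed.

\begin{theorem}
\label{TPos}
Assume Hypothesis \ref{HGen} and let $\bR=\bH-\bJ$ belong to
$\cB_\omega$. Then \eqref{DS} holds.
\end{theorem}

\begin{proof}
For $N>0$ let $C$ be the part of $\bB$ in
$\cK=\ran E_\bB\bigl((0,N]\bigr)$. Since $\bA^{1/2}\bB^{-1}$ is
bounded, so is
$$
T=\bA^{1/2}C^{-1/2}:\cK\to\cH .
$$
We show that $\|T\|$ has a bound independent of $N$. By
\eqref{first},
\begin{equation}
\label{HT}
(\bJ+\bR)T=\bA^{-1}TC,\qquad
\lal(\bJ+\bR)Tx,Tx\ral=\|x\|^2,\quad x\in\cK .
\end{equation}
Let $P_1$ be the orthogonal projection onto $\cH_1$ and $T_1=P_1T$.
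Applying $P_1$ to the first equality in \eqref{HT} gives
$$
T_1+A_1^{-1}T_1C=P_1\bR T .
$$
This is equation \eqref{Syl} with $C_0=C$ and $C_1=A_1$. Put
$r=\|\bR T\|_\omega$. Lemma \ref{LHeinz} and Theorem \ref{TMac} yield
$\|T_1\|\le4r$. The second equality in \eqref{HT} reads
$$
\|Tx\|^2=\|x\|^2-\lal\bR Tx,Tx\ral+2\|T_1x\|^2 .
$$
Consequently,
\begin{equation}
\label{quad}
\|T\|^2\le1+r\|T\|+32r^2 .
\end{equation}

The finite rank operators are dense in $\cB_\omega$, and $\cD$ is
dense in $\cH$. Hence there is a finite sum
$\bR'=\sum_n\lal\cdot,\varphi_n\ral\psi_n$ with $\varphi_n\in\cD$
such that $\|\bR-\bR'\|_\omega\le1/8$. Since
$\lal Tx,\varphi_n\ral=\lal C^{-1/2}x,\bA^{1/2}\varphi_n\ral$, one
has
$$
\|\bR'T\|_\omega\le c,\qquad\text{where}\quad
c=\|\bB^{-1}\|^{1/2}\sum_n\|\varphi_n\|_\cD\|\psi_n\|
$$
does not depend on $N$. Thus $r\le\|T\|/8+c$, and \eqref{quad} turns
into
$$
\tfrac38\|T\|^2\le1+9c\|T\|+32c^2 .
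$$
This is the required bound.

Letting $N\to\infty$ and using the closedness of $\bA^{1/2}$, one
concludes that $|\bB|^{-1/2}$ maps the positive spectral subspace of
$\bB$ into $\cD$. The same holds for the negative spectral subspace,
as is seen by replacing $\bH$ with $-\bH$ and interchanging $\cH_0$
and $\cH_1$. Hence $\dom(|\bB|^{1/2})\subset\cD$, and Lemma \ref{LEq}
gives \eqref{DS}.
\end{proof}

\section{Loss of domain stability}
\label{SNeg}

By Corollary \ref{CCrit}, condition \eqref{DS} fails if $\cL_+$
contains vectors that are almost neutral for $\fb$. To produce them
we use the Riccati equation \eqref{RicY} in the reverse direction. It
is quadratic in the angular operator, but it is linear over the reals
in $W$. One may therefore choose the graph subspace first and then
find the perturbation that leaves it invariant.

\begin{lemma}
\label{LBlock}
Assume the hypothesis of Lemma \ref{LLarge}. Let $\Lambda\ge1$ and
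$0<\delta<1/4$. Then there are a bounded interval
$\Delta\subset(\Lambda,\infty)$ and an operator
$W=E_{A_1}(\Delta)WE_{A_0}(\Delta)$ in $\cS$, with
$\|W\|_\cS\le\delta/2$, such that the corresponding saddle-point form
satisfies
\begin{equation}
\label{neutral}
\fb[x]\le5\delta\|x\|_\cD^2
\end{equation}
for some nonzero $x\in\cL_+\cap\ran E_\bA(\Delta)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{LLarge} with $\varepsilon=\delta^2$ and multiply the
resulting operator by $1-2\delta$. This gives $\Delta$ and $F$ such
that $Y=\Gamma(F)$ satisfies
$$
\|F\|_\cS\le\delta^2,\qquad\|Y\|=1-2\delta .
$$
Let $C_i$ be the part of $A_i$ in $\cK_i=\ran E_{A_i}(\Delta)$, and
put
$$
Z=F-Y=C_1^{-1}YC_0 .
$$
Then $\|Z\|\le1$. We extend $Y$ and $Z$ by zero to $\cH_0$.

If $W=U|W|$ is the polar decomposition of $W\in\cS$, then
$W^*=U^*WU^*$. Hence $ZW^*Y\in\cS$ and
$\|ZW^*Y\|_\cS\le(1-2\delta)\|W\|_\cS$. By the contraction principle,
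the equation
\begin{equation}
\label{inverse}
W=F+ZW^*Y
\end{equation}
has a solution $W\in\cS$ with
$\|W\|_\cS\le\delta^2/(2\delta)=\delta/2$. It follows from
\eqref{inverse} that $W=E_{A_1}(\Delta)WE_{A_0}(\Delta)$. Thus
$\cK_0\oplus\cK_1$ reduces $\bA$, $\bH$, and $\bB$, and all three are
bounded on it.

Consider the graph subspace
$$
\cG=\{x_\xi:\,\xi\in\cK_0\},\qquad
x_\xi=\bA^{-1/2}(\xi\oplus Y\xi).
$$
Put $\eta=\xi+W^*Y\xi\in\cK_0$. By \eqref{inverse} one has
$(W-Y)\xi=Z\eta$, and therefore
$$
\bB x_\xi=\bA^{1/2}(\eta\oplus Z\eta)
=\bA^{-1/2}(C_0\eta\oplus YC_0\eta)\in\cG .
$$
Hence $\cG$ reduces $\bB$. Moreover,
$$
\lal\bB x_\xi,x_\xi\ral=\fb[x_\xi]
=\|\xi\|^2-\|Y\xi\|^2+2\Real\lal W\xi,Y\xi\ral
\ge(3\delta-4\delta^2)\|\xi\|^2 .
$$
So the part of $\bB$ in $\cG$ is positive, and $\cG\subset\cL_+$.

Finally, $\|Y\|^2>1-4\delta$, so there is a unit vector $\xi\in\cK_0$
with $\|Y\xi\|^2\ge1-4\delta$. For this vector
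$\fb[x_\xi]\le5\delta$ and $\|x_\xi\|_\cD\ge1$, which proves
\eqref{neutral}.
\end{proof}

We now come to the main result.

\begin{theorem}
\label{TMain}
Let $A_i\ge I$ be self-adjoint operators in $\cH_i$, $i=0,1$. For
$W\in\cB(\cH_0,\cH_1)$ let $\bB$ be the operator associated with the
saddle-point form \eqref{form}, \eqref{AH}.
\begin{enumerate}
\item[{\rm(i)}] If $A_0$ or $A_1$ is bounded, or if
$W\in\cB_\omega$, then \eqref{DS} holds.

\item[{\rm(ii)}] Let both $A_0$ and $A_1$ be unbounded, and let $\cS$
be a symmetrically normed ideal not contained in $\cB_\omega$. Then
for every $\varepsilon>0$ there is $W\in\cS$ with
$\|W\|_\cS<\varepsilon$ such that
$$
\dom(|\bB|^{1/2})\not\subset\dom(\bA^{1/2})
\quad\text{and}\quad
\dom(\bA^{1/2})\not\subset\dom(|\bB|^{1/2}).
$$

\item[{\rm(iii)}] If, in addition to the assumptions of {\rm(ii)},
the finite rank operators are dense in $\cS$, then the operators $W$
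for which \eqref{DS} fails form a dense $G_\delta$ subset of $\cS$.
This applies, in particular, to the ideal of all compact operators.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This follows from Corollary \ref{CCrit} and Theorem \ref{TPos}.

(ii) We may assume that $\varepsilon<1/4$. Fix $\Lambda\ge1$. Apply
Lemma \ref{LBlock} successively with $\delta_k=2^{-k}\varepsilon$,
$k\ge1$, choosing each interval $\Delta_k$ to the right of $\Lambda$
and of the preceding intervals. Let $W_k$ and $x_k$ be the resulting
operators and vectors, and put $W=\sum_kW_k$. Then $W\in\cS$ and
$\|W\|_\cS<\varepsilon$.

The projection $E_\bA(\Delta_k)$ commutes with $\bA$ and $\bH$. Its
range therefore reduces $\bB$, and the part of $\bB$ in this range is
the bounded operator determined by $W_k$ alone. Hence
$x_k\in\cL_+\cap\dom(\bB)$, and by \eqref{neutral}
$$
\|\,|\bB|^{1/2}x_k\|^2=\fb[x_k]\le5\delta_k\|x_k\|_\cD^2 .
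$$
Thus condition (iii) of Lemma \ref{LEq} fails, and so do both
inclusions.

(iii) By Lemma \ref{LEq}, condition \eqref{DS} means that
$\ran|\bB|^{-1/2}\subset\ran\bA^{-1/2}$. By Douglas' range inclusion
theorem \cite{Do}, this holds if and only if
$|\bB^{-1}|\le n\bA^{-1}$ for some integer $n$. The operator
$\bB^{-1}$, and with it $|\bB^{-1}|$, depends continuously on $W$ in
the operator norm. Hence the operators $W\in\cS$ for which
\eqref{DS} holds form an $F_\sigma$ set.

The operators $W'\in\cS$ such that
$W'=E_{A_1}([1,\Lambda])W'E_{A_0}([1,\Lambda])$ for some $\Lambda$
are dense in $\cS$. Given such a $W'$, let $W$ be constructed as in
(ii) with the same $\Lambda$. Adding $W'$ to $W$ does not change the
parts of $\bB$ in the subspaces $\ran E_\bA(\Delta_k)$. Thus
\eqref{DS} fails for $W'+W$, which proves the density.
\end{proof}

\begin{remark}
For compact $W$ the off-diagonal form has relative bound zero. Thus
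even an infinitesimally small off-diagonal perturbation can destroy
domain stability. Since the entries in Theorem \ref{TMain} (ii) are
arbitrary unbounded operators, $\diag\{A_0,-A_1\}$ may be, for
instance, the free Dirac operator with unit mass, split into its
positive and negative parts.
\end{remark}

We conclude with an application to sectorial forms. Let $A\ge I$ be
self-adjoint in a separable Hilbert space $\cK$, let $K$ be bounded
and self-adjoint, and let
$$
L=A^{1/2}(I+\ri K)A^{1/2}
$$
be the corresponding maximal accretive operator. Kato's square root
problem asks whether
\begin{equation}
\label{Kato}
\dom(L^{1/2})=\dom(L^{*1/2})=\dom(A^{1/2}).
\end{equation}
McIntosh \cite{Mc72} showed that this is false in general.

\begin{corollary}
\label{CKato}
Let $A$ be unbounded, and let $\cS$ be a symmetrically normed ideal
of operators in $\cK$. Then \eqref{Kato} holds for all self-adjoint
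$K\in\cS$ if and only if $\cS\subset\cB_\omega$.
\end{corollary}

\begin{proof}
We use the following consequence of Kato's generalization of the
Heinz inequality \cite{Ka}: if two boundedly invertible maximal
accretive operators have the same domain, then so do their square
roots. Under Hypothesis \ref{HSad} this applies to $|\bB|$ and
$$
\bJ\bB=\bA^{1/2}\begin{pmatrix}I&W^*\\-W&I\end{pmatrix}\bA^{1/2}.
$$
Thus \eqref{DS} is equivalent to $\dom((\bJ\bB)^{1/2})=\cD$.

Let $K\in\cB_\omega$. Take $\cH_0=\cH_1=\cK$, $A_0=A_1=A$, and $W=K$.
A scalar unitary $2\times2$ matrix that diagonalizes
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ commutes
with $\bA$ and transforms $\bJ\bB$ into $L\oplus L^*$. Hence
\eqref{Kato} follows from Theorem \ref{TMain} (i).

Now let $\cS\not\subset\cB_\omega$. Split $\cK$ into two spectral
subspaces $\cH_0$ and $\cH_1$ of $A$ in such a way that both parts
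$A_0$ and $A_1$ of $A$ are unbounded. The operators from $\cH_0$ to
$\cH_1$ whose extensions by zero lie in $\cS$ form a symmetrically
normed ideal not contained in $\cB_\omega$. Take $W$ from this ideal
as in Theorem \ref{TMain} (ii), and put
$$
K=\begin{pmatrix}0&-\ri W^*\\\ri W&0\end{pmatrix}.
$$
Then $K=K^*\in\cS$ and $L=\bJ\bB$, so that \eqref{Kato} fails.
\end{proof}

\end{document}
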